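\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\di}{\operatorname{div}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}

\begin{document}
\title[Short proofs for hyperbolized Navier-Stokes equations]{Short proofs of global existence and blow-up for multi-d hyperbolized compressible Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu and Racke studied a compressible Navier-Stokes system in two and three dimensions whose heat flux and bulk stress obey relaxation laws. They proved global existence for small $H^3$ data when the shear viscosity is positive, and blow-up for some large data when it vanishes. We give short proofs of both theorems, neither of which uses the entropy. Global existence follows from one energy identity, used at every order, and one integration by parts in time. Blow-up follows from a linear differential inequality, with no restriction on the adiabatic exponent or on the size of the support.

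\noindent{\bf AMS classification code}: 35 L 60, 35 B 44, 76 N 10
\end{abstract}
\maketitle

\section{Introduction}
A viscous, heat-conducting gas in $\mathbb R^n$, $n=2,3$, obeys the balance laws
\begin{align}\label{bal}
\begin{cases}
\dot\rho+\rho\di u=0,\\
\rho\dot u+\nabla p=\cL u+\nabla S,\\
\rho\dot e+p\di u+\di q=\Phi+S\di u,
\end{cases}
\end{align}
where $\dot f:=\partial_tf+u\cdot\nabla f$. The unknowns are the density $\rho>0$, the velocity $u$, the temperature $\theta>0$, the heat flux $q$ and the scalar bulk stress $S$. The shear viscosity $\mu\ge0$ enters through
\[
\cL u:=\mu\Delta u+\mu\big(1-\tfrac2n\big)\nabla\di u,\qquad
\Phi:=\mu\big(\nabla u+\nabla u^T-\tfrac2n\di u\,I_n\big):\nabla u .
\]
In the classical theory $q=-\kappa\nabla\theta$ and $S=\lambda\di u$. Hu and Racke \cite{HR}, who write $S_2$ for $S$, replace these relations by laws of Cattaneo and Maxwell type,
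\begin{align}\label{rel}
\tau_1\dot q+q+\kappa\nabla\theta=0,\qquad \tau_3\dot S+S=\lambda\di u.
\end{align}
Their internal energy and pressure are
\begin{align}\label{eos}
e=C_v\theta+\frac{Q+Z}{\rho},\qquad p=R\rho\theta-\frac Q2-Z,\qquad\text{where}\quad
Q:=\frac{\tau_1|q|^2}{\kappa\theta},\quad Z:=\frac{\tau_3S^2}{2\lambda}.
\end{align}
The constants $\tau_1,\tau_3,\kappa,\lambda,C_v,R$ are positive and otherwise arbitrary. We write
\[
U:=(r,u,\vartheta,q,S),\qquad r:=\rho-1,\quad\vartheta:=\theta-1,
\]
and prescribe
\begin{align}\label{ini}
U(\cdot,0)=U_0=(\rho_0-1,u_0,\theta_0-1,q_0,S_0).
\end{align}

For the classical equations, global solutions near equilibrium go back to Matsumura and Nishida \cite{MN}. Kawashima \cite{KW} developed a general theory, and \cite{CD,AD} contain recent versions in Besov spaces. The relaxed model in one dimension is treated in \cite{HR1d} for small data and in \cite{HRW,Zh} with respect to blow-up; see also \cite{Ba}. For an ideal gas in $\mathbb R^3$ with Cattaneo's law and no stress relaxation, Li, Tang and Zhang \cite{LTZ} obtain global solutions from an entropy estimate followed by higher-order estimates for the individual equations.

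Our purpose is to reprove the two main theorems of \cite{HR}. The first concerns small data. Put $E_0:=\|U_0\|_{H^3}^2$.

\begin{theorem}[Hu and Racke]\label{th1}
Let $\mu>0$. There are $\delta,C>0$ such that, for $U_0\in H^3$ with $E_0<\delta$, the problem \eqref{bal}--\eqref{ini} has a unique solution $U\in C([0,\infty);H^3)\cap C^1([0,\infty);H^1)$ with $\nabla u\in L^2(0,\infty;H^3)$. For all $t\ge0$ it satisfies
\begin{align}\label{main}
\|U(t)\|_{H^3}^2+\int_0^t\Big(\|(\nabla\rho,\nabla\theta)\|_{H^2}^2+\|(\nabla u,q,S)\|_{H^3}^2\Big)\dif t'\le CE_0,
\end{align}
and $\|\nabla U(t)\|_{H^1}\to0$ as $t\to\infty$.
\end{theorem}

The bound is printed as $CE_0^2$ in \cite[Theorem 1.1]{HR}. Taking $t=0$ shows that this is a misprint, and \eqref{main} is the estimate derived there.

The second theorem concerns large data. With the total energy density $\cE:=\rho(e+\frac12|u|^2)$, let
\[
F(t):=\int_{\mathbb R^n}\rho\,u\cdot x\,\dif x,\qquad G(t):=\int_{\mathbb R^n}(\cE-C_v)\,\dif x .
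\]

\begin{theorem}\label{th2}
Let $\mu=0$ and $M>0$. Let $(\rho_0-1,\theta_0-1,q_0,S_0)\in C^1$ vanish for $|x|\ge M$, with $\rho_0,\theta_0>0$. There are $w\in C_c^\infty(B_M;\mathbb R^n)$ and $k,L_0>0$ with the following property. If $u_0=Lw$ with $L\ge L_0$, then every $C^1$ solution of \eqref{bal}--\eqref{ini} on $\mathbb R^n\times[0,T_0)$ has $T_0\le k/L$. Moreover, $F(0)\to\infty$ and $G(0)\to\infty$ as $L\to\infty$.
\end{theorem}

This contains \cite[Theorem 1.2]{HR}. That theorem provides a velocity $u_0$, with $F(0)$ above a given threshold, whose local smooth solution has a finite life span. It assumes that $G(0)>0$, that $1+R/C_v<5/3$ and that $M$ is large. Its proof also works under the bound $\frac12<\theta<2$, which is not needed here.

The proof of Theorem \ref{th1} in \cite{HR} has three parts. An entropy identity gives the $L^2$ bound. A differentiated system, with the momentum equation tested against a Laplacian, gives the higher derivatives. A compensating matrix with two parameters then yields the dissipation of $\nabla\rho$ and $\nabla\theta$. We instead scale the equations so that, on the left-hand side, \emph{all variable coefficients are diagonal and all couplings are constant}. The couplings then cancel exactly at every order. Because $n\ge2$, the same identity also closes at order zero, so no entropy is required. Finally, the equations for $u$ and $q$ both have the form $\partial_tv+\nabla\varphi=f$, and testing with $\nabla\varphi$ gives the remaining dissipation with no parameter to adjust.

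The tools are classical. Testing with $\nabla\varphi$ is the device of \cite{MN} that underlies compensating matrices. Doing without an entropy in several dimensions is familiar for symmetrizable systems, see for instance \cite{CD}. Apart from calculus inequalities we quote only Kawashima's local existence theorem, as \cite{HR} does.

For Theorem \ref{th2} we keep from \cite{HR} the idea of Sideris \cite{Si84,Si85} of combining the moment $F$ with finite propagation speed. We replace the Riccati inequality, the entropy bound and the bootstrap by a linear inequality for the energy relative to a free expansion. This functional is known from the study of gases of finite mass, see Chemin \cite{Ch} and Xin \cite{X}.

Section 2 rewrites the system and lists the inequalities we use. Sections 3 and 4 prove Theorems \ref{th1} and \ref{th2}.

We write $\langle\cdot,\cdot\rangle$ and $\langle\cdot,\cdot\rangle_{H^2}$ for the inner products of $L^2(\mathbb R^n)$ and $H^2(\mathbb R^n)$, and $B_M$ for the ball $\{|x|<M\}$. We put $\partial_0:=\partial_t$, while $\partial^\alpha$ is always a spatial derivative. Unless stated otherwise, $C$ depends only on $n$ and the physical constants.

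\section{Rescaled equations and some calculus inequalities}

\begin{lemma}\label{lem:form}
The system \eqref{bal}--\eqref{eos} is equivalent to
\begin{align}\label{sys}
\begin{cases}
\frac R\rho\,\dot r+R\di u=0,\\[2pt]
\rho\,\dot u+\nabla(Rr+R\vartheta-S)-\cL u=-\nabla h,\\[2pt]
a\,\dot\vartheta-\frac2\theta q\cdot\nabla\vartheta+R\di u+\di q=g,\\[2pt]
\frac{\tau_1}\kappa\,\dot q+\nabla\vartheta+\frac1\kappa q=0,\\[2pt]
\frac{\tau_3}\lambda\,\dot S-\di u+\frac1\lambda S=0,
\end{cases}
\end{align}
where $a:=C_v\rho-Q/\theta$, $\ h:=Rr\vartheta-Q/2-Z$, and
\[
g:=b(U)\cdot(\di u,q,S)+\Phi,\qquad b(U):=\Big(R-R\rho\theta-\frac Q2,\ \frac{2q}{\kappa\theta},\ \frac S\lambda\Big).
\]
\end{lemma}

\begin{proof}
Since $p=R+Rr+R\vartheta+h$, only the third line needs a computation; it is the temperature equation of \cite{HR}. The mass equation and \eqref{eos} give
\[
\rho\dot e+p\di u=C_v\rho\dot\theta+\dot Q+\dot Z+\big(R\rho\theta+Q/2\big)\di u,
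\]
while \eqref{rel} gives
\[
\dot Q=-\frac Q\theta\dot\theta-\frac2\theta q\cdot\nabla\theta-\frac{2|q|^2}{\kappa\theta},\qquad
\dot Z=S\di u-\frac{S^2}\lambda .
\]
Insert these into $\eqref{bal}_3$.
\end{proof}

We abbreviate \eqref{sys} as
\begin{align}\label{abs}
\sum_{j=0}^nA^j(U)\partial_jU+\cP U=N,\qquad N:=(0,-\nabla h,g,0,0).
\end{align}
Here the matrices
\[
A^0:=\operatorname{diag}\Big(\frac R\rho,\rho I_n,a,\frac{\tau_1}\kappa I_n,\frac{\tau_3}\lambda\Big),\qquad
A^j:=u_jA^0-\operatorname{diag}\Big(0,0,\frac{2q_j}\theta,0,0\Big)\quad(1\le j\le n)
\]
are diagonal. The operator $\cP$ collects the other terms on the left of \eqref{sys} and has constant coefficients. For any smooth field $U$, whether or not it is a solution,
\begin{align}\label{P}
\cP U\cdot U=\di J-\cL u\cdot u+\frac{|q|^2}\kappa+\frac{S^2}\lambda,\qquad J:=(Rr+R\vartheta-S)u+\vartheta q .
\end{align}
The functions $A^j,b,h$ of $U$ are smooth where $\rho,\theta>0$, and
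\begin{align}\label{zero}
A^0(0)>0,\qquad A^j(0)=0\quad(j\ge1),\qquad b(0)=0,\qquad h(0)=0,\qquad h'(0)=0 .
\end{align}

Fix an open ball $\cO\subset\mathbb R^{2n+3}$ about $0$ on whose closure $\rho,\theta,a$ are positive. By Sobolev's imbedding there is $\eta_0\in(0,1]$ such that $\|U\|_{H^3}\le\eta_0$ confines the values of $U$ to $\frac12\overline{\cO}$.

\begin{lemma}\label{lem:calc}
Let $n\in\{2,3\}$, $\ell\in\{2,3\}$ and $|\alpha|\le3$. Then $H^2\hookrightarrow L^\infty$, and
\begin{align}
\|f\|_{L^4}^2&\le C\|f\|_{H^1}\|\nabla f\|_{L^2},\label{L4}\\
\|fv\|_{H^\ell}&\le C\big(\|f\|_{H^2}\|v\|_{H^\ell}+\|f\|_{H^\ell}\|v\|_{H^2}\big),\label{prod}\\
\|[\partial^\alpha,f]v\|_{L^2}&\le C\|\nabla f\|_{H^2}\|v\|_{H^2}.\label{comm}
\end{align}
If $\psi$ is smooth on $\cO$ and $\|U\|_{H^3}\le\eta_0$, then
\begin{align}\label{mult}
\|\psi(U)v\|_{H^\ell}\le C_\psi\big(|\psi(0)|+\|U\|_{H^3}\big)\|v\|_{H^\ell}.
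\end{align}
\end{lemma}

\begin{proof}
For $n=2$, \eqref{L4} follows from Ladyzhenskaya's inequality. For $n=3$ it follows from $\|f\|_{L^4}^2\le\|f\|_{L^3}\|f\|_{L^6}$ and Sobolev's inequality. The bounds \eqref{prod}, \eqref{comm} and $\|\psi(U)-\psi(0)\|_{H^3}\le C_\psi\|U\|_{H^3}$ are the Moser inequalities \cite[Chapter 2]{Ma} combined with $H^2\hookrightarrow L^\infty$. The last of them and \eqref{prod} give \eqref{mult}.
\end{proof}

We also use Friedrichs' lemma \cite{Fr}. If $\Lambda_\varepsilon$ is a standard mollifier, $f\in C^1\cap W^{1,\infty}$ and $v\in L^2$, then $[\Lambda_\varepsilon,f]\nabla v$ is bounded in $L^2$ by $C\|\nabla f\|_{L^\infty}\|v\|_{L^2}$ and tends to $0$ in $L^2$ as $\varepsilon\to0$.

\section{Global solutions near equilibrium: proof of Theorem \ref{th1}}
Let $\mu>0$. The following local result is the case $s=3$, $n\in\{2,3\}$ of \cite[Theorem 2.9]{KW}, which holds for integers $s\ge[n/2]+2$.

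\begin{theorem}[Kawashima]\label{th:loc}
Consider the system
\[
A_1^0\partial_tV+\sum_{j=1}^nA_1^j\partial_jV=f_1(V,u,\nabla u),\qquad
A_2^0\partial_tu-\sum_{i,j=1}^nB^{ij}\partial_i\partial_ju=f_2(V,u,\nabla V,\nabla u).
\]
Let the matrices be symmetric and depend smoothly on $(V,u)\in\cO$, with $B^{ij}=B^{ji}$. Let $A_1^0$, $A_2^0$ and $\sum B^{ij}\xi_i\xi_j$, $\xi\ne0$, be positive definite. Let $f_1,f_2$ be smooth and vanish at the origin. Then $H^3$ data with values in a compact set $\mathcal K\subset\cO$ give rise to a unique $\cO$-valued solution
\begin{align*}
V&\in C([0,T];H^3)\cap C^1([0,T];H^2),\\
u&\in C([0,T];H^3)\cap C^1([0,T];H^1)\cap L^2(0,T;H^4),
\end{align*}
where $T>0$ depends only on $\mathcal K$ and on a bound for the $H^3$ norm of the data.
\end{theorem}

This applies to \eqref{sys} with $V=(r,\vartheta,q,S)$. Indeed, in the equations for $V$ the only off-diagonal terms containing $\nabla V$ are the symmetric pair $\di q$, $\nabla\vartheta$, and the symbol of $-\cL$ is at least $\mu|\xi|^2I_n$.

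\begin{proposition}\label{pro}
There are $\eta\in(0,\eta_0]$ and $C_0\ge1$, independent of $T$, such that every solution as in Theorem \ref{th:loc} with $\sup_{[0,T]}\|U\|_{H^3}\le\eta$ satisfies \eqref{main} on $[0,T]$ with $C=C_0$.
\end{proposition}

To prove it, put
\[
X:=\|U\|_{H^3},\qquad D_1:=\|(\nabla u,q,S)\|_{H^3},\qquad D^2:=D_1^2+\|(\nabla r,\nabla\vartheta)\|_{H^2}^2 .
\]
Then $D\in L^2(0,T)$ and $\|\nabla U\|_{H^2}\le CD$. In the next three lemmas we assume $X\le\eta_0$ on $[0,T]$, and $A^j$ stands for $A^j(U)$.

\begin{lemma}\label{lem:nl}
For almost every $t$ and for $0\le i,j\le n$,
\begin{gather}
\|U\|_{L^4}^2+\|h\|_{H^3}+\|g\|_{H^3}\le CXD,\qquad|\langle g,\vartheta\rangle|\le CXD^2,\label{nl1}\\
\|\partial_jU\|_{H^2}+\|\partial_jA^i\|_{H^2}\le CD.\label{nl2}
\end{gather}
\end{lemma}

\begin{proof}
The bound for $\|U\|_{L^4}^2$ is \eqref{L4}. It also bounds $\|h\|_{L^2}$, because $|h|\le C|U|^2$. By \eqref{zero} and \eqref{mult},
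\[
\|\nabla h\|_{H^2}=\|h'(U)\nabla U\|_{H^2}\le CXD,\qquad\|b(U)\cdot(\di u,q,S)\|_{H^3}\le CXD .
\]
As $\Phi$ is a quadratic form in $\nabla u$, \eqref{prod} gives $\|\Phi\|_{H^3}\le C\|\nabla u\|_{H^2}\|\nabla u\|_{H^3}\le CXD$. Since $|b(U)|\le C|U|$,
\[
|\langle g,\vartheta\rangle|\le C\|U\|_{L^4}^2D_1+C\|\vartheta\|_{L^\infty}\|\nabla u\|_{L^2}^2\le CXD^2 .
\]
This proves \eqref{nl1}.

The expression $\cP U$ is linear in $\nabla U$, $\nabla^2u$, $q$ and $S$, so $\|\cP U\|_{H^2}\le CD$. Solving \eqref{abs} for $\partial_tU$ and using \eqref{mult} and \eqref{nl1}, we get $\|\partial_tU\|_{H^2}\le CD$. The chain rule and \eqref{mult} now bound $\partial_jA^i$.
\end{proof}

\begin{lemma}\label{lem:en}
For $0\le t\le T$,
\[
X(t)^2+\int_0^tD_1^2\,\dif t'\le CE_0+C\int_0^tXD^2\,\dif t'.
\]
\end{lemma}

\begin{proof}
Let $0\le|\alpha|\le3$. By \eqref{abs}, $W:=\partial^\alpha U$ solves
\[
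\sum_{j=0}^nA^j\partial_jW+\cP W=\partial^\alpha N-\Gamma_\alpha,\qquad\Gamma_\alpha:=\sum_{j=0}^n[\partial^\alpha,A^j]\partial_jU .
\]
Testing with $W$ and using \eqref{P}, we obtain
\begin{align}\label{id}
&\frac12\frac{\dif}{\dif t}\langle A^0W,W\rangle+\mu\|\nabla\partial^\alpha u\|_{L^2}^2+\mu\big(1-\tfrac2n\big)\|\di\partial^\alpha u\|_{L^2}^2
+\frac1\kappa\|\partial^\alpha q\|_{L^2}^2+\frac1\lambda\|\partial^\alpha S\|_{L^2}^2\nonumber\\
&\qquad=\frac12\sum_{j=0}^n\langle(\partial_jA^j)W,W\rangle+\langle\partial^\alpha h,\di\partial^\alpha u\rangle
+\langle\partial^\alpha g,\partial^\alpha\vartheta\rangle-\langle\Gamma_\alpha,W\rangle .
\end{align}
To justify this for $|\alpha|=3$, apply $\Lambda_\varepsilon$, test with $\Lambda_\varepsilon W$, integrate in time and let $\varepsilon\to0$. The mollifier commutes with $\cP$. The errors $[\Lambda_\varepsilon,A^j]\partial_jW$ tend to $0$ in $L^2(0,T;L^2)$ by Friedrichs' lemma, since $\partial_jU\in L^2(0,T;H^2)$.

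Each of the four terms on the right of \eqref{id} is at most $CXD^2$. For the second term this follows from \eqref{nl1}. For the other three we distinguish two cases.

If $\alpha\ne0$, then $\|W\|_{L^2}\le C\min(X,D)$. It suffices to combine this with
\[
\|\partial_jA^j\|_{L^\infty}\le CD,\qquad\|\partial^\alpha g\|_{L^2}\le CXD,\qquad\|\Gamma_\alpha\|_{L^2}\le CD^2,
\]
which follow from Lemma \ref{lem:nl} and \eqref{comm}.

If $\alpha=0$, the first term is at most $\sum_j\|\partial_jA^j\|_{L^2}\|U\|_{L^4}^2\le CXD^2$. The third is bounded in \eqref{nl1}, and $\Gamma_0=0$.

Now sum over $\alpha$, integrate in time, and use $C^{-1}I\le A^0\le CI$.
\end{proof}

\begin{lemma}\label{lem:cross}
For $0\le t\le T$,
\[
\int_0^tD^2\,\dif t'\le C\big(E_0+X(t)^2\big)+C\int_0^t\big(D_1^2+XD^2\big)\dif t'.
\]
\end{lemma}

\begin{proof}
The equations for $u$ and $q$ can be written as
\begin{align*}
\partial_tu+\nabla(Rr+R\vartheta)&=\cL u+\nabla S-r\,\partial_tu-\rho u\cdot\nabla u-\nabla h,\\
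\partial_t(\tau_1q)+\nabla(\kappa\vartheta)&=-q-\tau_1u\cdot\nabla q .
\end{align*}
Both have the form $\partial_tv+\nabla\varphi=f$. By Lemma \ref{lem:nl} and \eqref{mult}, in both cases
\[
\|f\|_{H^2}\le C(D_1+XD),\qquad\|\di v\|_{H^2}\le CD_1,\qquad\|\partial_t\varphi\|_{H^2}\le CD .
\]
Since $v,\varphi\in C([0,T];H^3)\cap H^1(0,T;H^2)$, we may test with $\nabla\varphi$ in $H^2$ and integrate by parts:
\[
\frac{\dif}{\dif t}\langle v,\nabla\varphi\rangle_{H^2}+\|\nabla\varphi\|_{H^2}^2
=\langle f,\nabla\varphi\rangle_{H^2}-\langle\di v,\partial_t\varphi\rangle_{H^2}\le CD_1D+CXD^2 .
\]
Here $|\langle v,\nabla\varphi\rangle_{H^2}|\le CX^2$, and $r,\vartheta$ are linear combinations of the two functions $\varphi$. Adding the two inequalities, integrating and using $D_1\le D$, we find
\[
\int_0^tD^2\,\dif t'\le C\big(E_0+X(t)^2\big)+C\int_0^t\big(D_1D+XD^2\big)\dif t'.
\]
Young's inequality for $D_1D$ finishes the proof.
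\end{proof}

\begin{proof}[Proof of Proposition \ref{pro}]
By Lemmas \ref{lem:en} and \ref{lem:cross} there is $C_1\ge1$ with
\[
X(t)^2+\int_0^tD^2\,\dif t'\le C_1E_0+C_1\int_0^tXD^2\,\dif t'.
\]
Take $\eta:=\min\{\eta_0,1/(2C_1)\}$ and $C_0:=2C_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $\delta:=\eta^2/(4C_0)$, so that $X(0)<\eta/2$. As long as the local solution satisfies $X\le\eta$, Proposition \ref{pro} gives $X\le\eta/2$. By continuity, $X\le\eta/2$ on the whole interval of existence. Theorem \ref{th:loc} can therefore be applied repeatedly with a fixed time step. Hence the solution is global and satisfies \eqref{main}.

A second solution that agrees with ours up to some time has values in $\cO$ slightly beyond that time, by continuity. Thus local uniqueness implies global uniqueness.

Finally, $y:=\|\nabla U\|_{H^1}^2$ satisfies $y+|y'|\le CD^2$ by \eqref{nl2}. So $y$ and $y'$ are integrable on $(0,\infty)$, and $y(t)\to0$.
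\end{proof}

\section{Blow-up for large velocities: proof of Theorem \ref{th2}}
Let $\mu=0$, and let $U$ be a $C^1$ solution on $\mathbb R^n\times[0,T_0)$ with $U_0=0$ for $|x|\ge M$. No smallness is assumed. We first locate the support by the local energy argument of Sideris \cite{Si84}.

\begin{proposition}\label{pro:speed}
There is $\sigma>0$, depending only on the physical constants, such that $U(x,t)=0$ for $|x|\ge M+\sigma t$.
\end{proposition}

\begin{proof}
Put $\omega:=\frac12A^0(0)U\cdot U$. The flux $J$ in \eqref{P} is quadratic in $U$, so we can choose $\sigma$ with $|J|\le\sigma\omega$. By \eqref{abs} and \eqref{zero},
\[
A^0(0)\partial_tU+\cP U=N-\sum_{j=0}^n\big(A^j(U)-A^j(0)\big)\partial_jU .
\]
Let $0<t_0<T_0$ and $|x_0|\ge M+\sigma t_0$. On the compact cone $|x-x_0|\le\sigma(t_0-t)$, $0\le t\le t_0$, the solution and its first derivatives are bounded, and $\rho,\theta$ are bounded away from $0$. Since $\Phi=0$, \eqref{zero} shows that the right-hand side is $O(|U|)$ there. Thus \eqref{P} gives $\partial_t\omega+\di J\le C'\omega$ on the cone, with $C'$ depending on the solution and the cone.

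Let $y(t)$ be the integral of $\omega$ over the section of the cone at time $t$. As $|J|\le\sigma\omega$, the boundary term in $y'$ is nonpositive, so $y'\le C'y$. Since $y(0)=0$, the solution vanishes in the cone, and by continuity at its vertex $(x_0,t_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $m_0:=\int_{B_M}\rho_0\,\dif x$, and fix $k>1$ with $k^2\int_{B_M}\rho_0|x|^2\dif x>2M^2m_0$. The strict inequalities $\int_{B_M}\rho_0\,w\cdot x\,\dif x>0$ and
\begin{align}\label{w}
k^2\int_{B_M}\rho_0|w|^2\dif x>2k^{2n+2}\int_{B_M}\rho_0|x-w|^2\dif x+2M^2m_0
\end{align}
hold for $w(x)=x$. By density in $L^2(B_M)$ they hold for some $w\in C_c^\infty(B_M;\mathbb R^n)$, which we fix. For $u_0=Lw$, both $F(0)$ and $G(0)$ then tend to infinity with $L$.

Suppose $T_0>k/L$. Let $M_L:=M+\sigma k/L$, $B:=B_{M_L}$ and $0\le t\le k/L$. With $\Pi:=p-S$, the system \eqref{bal} reads
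\begin{gather*}
\partial_t\rho+\di(\rho u)=0,\qquad\partial_t(\rho u)+\di(\rho u\otimes u)+\nabla\Pi=0,\\
\partial_t\cE+\di\big((\cE+\Pi)u+q\big)=0 .
\end{gather*}
By Proposition \ref{pro:speed}, $u=q=0$ and $\Pi=R$ for $|x|\ge M_L$. Moreover, $S\le Z+\lambda/(2\tau_3)$ and \eqref{eos} give the pointwise bound
\begin{align}\label{press}
R-\Pi\le R+\frac Q2+2Z+\frac\lambda{2\tau_3}\le2(\rho e+c),\qquad c:=\frac R2+\frac\lambda{4\tau_3}.
\end{align}
Define
\[
m:=\int_B\rho\,\dif x,\quad I:=\frac12\int_B\rho|x|^2\dif x,\quad K:=\frac12\int_B\rho|u|^2\dif x,\quad Y:=\int_B(\rho e+c)\,\dif x>0 .
\]
By the conservation laws and \eqref{press}, $m$ and $K+Y$ are constant, and
\[
I'=F,\qquad F'=2K+n\int_B(\Pi-R)\,\dif x\ge2K-2nY .
\]

We now compare $u$ with the free expansion $x/s$, where $s:=t+1/L$. The functional
\[
H(t):=\frac12\int_B\rho|x-su|^2\dif x+s^2Y=I-sF+s^2(K+Y)
\]
satisfies
\[
H'=-sF'+2s(K+Y)\le(2n+2)sY\le\frac{2n+2}s\,H .
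\]
At the time when $s=k/L$ we therefore have $H\le k^{2n+2}H(0)$. At that time, $K(0)\le K+Y$ and $|su|^2\le2|x-su|^2+2M_L^2$ on $B$ yield
\begin{align}\label{contra}
k^2\int_{B_M}\rho_0|w|^2\dif x=2s^2K(0)\le2s^2(K+Y)\le4k^{2n+2}H(0)+2M_L^2m .
\end{align}
The right-hand side depends only on the data. As $L\to\infty$ we have $M_L\to M$ and $m\to m_0$. Since $Y(0)$ does not involve $u_0$ and stays bounded, also
\[
H(0)=\frac12\int_B\rho_0|x-w|^2\dif x+\frac{Y(0)}{L^2}\longrightarrow\frac12\int_{B_M}\rho_0|x-w|^2\dif x .
\]
Hence there is $L_0$ such that \eqref{contra} contradicts \eqref{w} for all $L\ge L_0$. For these $L$ we conclude $T_0\le k/L$.
\end{proof}

\end{document}
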